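\documentclass[reqno,a4paper,12pt]{amsart}

\numberwithin{equation}{section}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\def\R{{\mathbb R}}

\begin{document}

\title[Cheeger sets of Gaussian mixtures]{Cheeger sets of Gaussian mixtures: \\ a short proof by concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Liehr's theorem, which identifies the Cheeger constant and all Cheeger sets of the mixture $\mu(x)=p\gamma(x-a)+(1-p)\gamma(x-b)$ of two standard Gaussians on $\R^n$. The only result used without proof is the Gaussian isoperimetric inequality. The argument gives more: for every volume, the isoperimetric sets of $\mu$ are half-spaces perpendicular to $b-a$.
\end{abstract}

\maketitle

\section{Introduction and results}

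For a Borel probability measure $\mu$ on $\R^n$, the boundary of a Borel set $E$ is measured by the lower Minkowski content
\[
\mu_+(E)=\liminf_{\varepsilon\downarrow0}\frac{\mu(E^\varepsilon\setminus E)}{\varepsilon},
\qquad E^\varepsilon=\{x:\operatorname{dist}(x,E)<\varepsilon\}.
\]
The isoperimetric problem asks for the sets of given measure with least content. The Cheeger problem asks for the constant
\[
h_\mu=\inf_{0<\mu(E)<1}\frac{\mu_+(E)}{\min\{\mu(E),1-\mu(E)\}}
\]
and for the sets attaining it, the \emph{Cheeger sets}. We call the quotient the \emph{Cheeger ratio} of $E$.

For the standard Gaussian $\gamma(x)=(2\pi)^{-n/2}e^{-|x|^2/2}$, both problems are solved by half-spaces \cite{borell,sudakov}. This note concerns the mixtures
\begin{equation}\label{eq:mu}
\mu(x)=p\,\gamma(x-a)+(1-p)\,\gamma(x-b),\qquad p\in(0,1),\quad a\neq b,
\end{equation}
where densities and measures are denoted by the same letter. Poincar\'e inequalities for such measures were obtained in \cite{chafai,schlichting}, and their Cheeger constants are relevant to the stability of phase retrieval \cite{grohs}. Ca\~nete, Miranda and Vittone \cite[Question 6]{canete} conjectured that half-spaces are isoperimetric for sums of Gaussians centered on a line. Berry, Dannenberg, Liang and Zeng \cite[Theorem 3.16]{berry} proved this for \eqref{eq:mu} with $n=1$ and $p=\frac12$.

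Liehr \cite{liehr} solved the Cheeger problem for \eqref{eq:mu} for all parameters and in all dimensions. His proof, the only earlier one we know of, splits the Borel sets into four classes. It solves the isoperimetric problem within two of them by means of the Gaussian shift inequality \cite{likuelbs}, proves a local log-concavity property with the help of a differential inequality, and then compares six cases. We show that two short concavity arguments suffice.

\subsection{Main results}
Interchanging $(p,a)$ and $(1-p,b)$ leaves $\mu$ unchanged, so \emph{we always label the centers so that $p\le\frac12$}. Let $\Phi$ and $\varphi=\Phi'$ be the distribution function and the density of the standard Gaussian on $\R$. Put $q=1-p$, $d=|b-a|$, $\nu=(b-a)/d$, and
\[
Q(r)=p\,\Phi(r)+q\,\Phi(r-d).
\]
Let $r^*$ be the solution of $Q(r^*)=\frac12$. The half-spaces perpendicular to $b-a$ are
\[
H_r^-=\{x:(x-a)\cdot\nu<r\},\qquad H_r^+=\{x:(x-a)\cdot\nu>r\},\qquad r\in\R.
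\]
The following is the main theorem of \cite{liehr}.

\begin{theorem}\label{thm:main}
In every dimension $n$, the Cheeger constant of \eqref{eq:mu} is
\[
h_\mu=\min_{r\in[0,r^*]}(\log Q)'(r).
\]
Let $\mathcal O\subset[0,r^*]$ be the set where this minimum is attained. Up to null sets, the Cheeger sets of $\mu$ are exactly the half-spaces $H_t^\pm$ with $t\in\mathcal O$.
\end{theorem}

The two alternatives $p\le\frac12$ and $p>\frac12$ in \cite[Theorem 1.1]{liehr} correspond to the two labellings of the centers. Since $\mu_+$ is sensitive to null sets, the last assertion means that these half-spaces are Cheeger sets and that every Cheeger set differs from one of them by a null set.

We also recover the two supplements \cite[Theorems 1.2 and 1.3]{liehr}, the second with a smaller threshold for $d$.

\begin{theorem}\label{thm:symmetric}
If $p=\frac12$, then $\mathcal O=\{\frac d2\}$ and $h_\mu=\sqrt{2/\pi}\,e^{-d^2/8}$.
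\end{theorem}

\begin{theorem}\label{thm:unique}
Up to complements and null sets, $\mu$ has at most two Cheeger sets. It has exactly one if $p<\frac12$ and
\begin{equation}\label{eq:threshold}
d^2\ge 4t_p^2+8\log\frac1{2pq},\qquad\text{where}\quad t_p=-\Phi^{-1}\Bigl(\frac{\frac12-p}{q}\Bigr).
\end{equation}
\end{theorem}

\subsection{Outline and proof approach}
As in \cite{liehr}, we start by applying the Gaussian isoperimetric inequality to each component of $\mu$. This bounds $\mu_+(E)$ from below by a function of the two Gaussian measures of $E$. The new observation is that this function is strictly concave, and that for fixed $\mu(E)$ its argument ranges over a \emph{segment whose endpoints come from half-spaces}. This solves the isoperimetric problem for every volume, equality cases included, and so proves the conjecture of \cite{canete} for the mixtures \eqref{eq:mu}. It is done in Section~\ref{sec:iso}. The endpoints are identified by the classical argument of Neyman and Pearson \cite{neyman}, which takes the place of the shift inequality.

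It remains to minimize a function of one variable. In Section~\ref{sec:logconcave} we derive an extension of \cite[Proposition 3.1]{liehr} from the concavity of $\tanh$ on $[0,\infty)$. Reading off the monotonicity of a failure rate from the logarithmic derivative of the density is Glaser's method \cite{glaser}; see \cite{block} for failure rates of normal mixtures. Section~\ref{sec:main} concludes the proof of Theorems~\ref{thm:main} and~\ref{thm:symmetric}. The bounds $r^*\ge\frac d2$ and $h_\mu<\sqrt{2/\pi}$ that appear there are also used in \cite{liehr}. Section~\ref{sec:unique} treats Theorem~\ref{thm:unique} and is not needed for the main theorem.

\section{Isoperimetric inequalities}\label{sec:iso}

\subsection{Preliminaries}
After a rigid motion we may assume that $a=0$ and $b=de_1$. Write $\mu=p\gamma_a+q\gamma_b$, where $\gamma_a$ and $\gamma_b$ are the standard Gaussians centered at $a$ and $b$, and let
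\[
w(r)=Q'(r)=p\,\varphi(r)+q\,\varphi(r-d).
\]
The function $I=\varphi\circ\Phi^{-1}$ on $(0,1)$ satisfies $I(1-u)=I(u)$ and $I(0+)=0$. It is strictly concave, because $I'=-\Phi^{-1}$.

The Gaussian isoperimetric inequality \cite{borell,sudakov} states that $\gamma_+(E)\ge I(\gamma(E))$ for every Borel set $E\subset\R^n$ with $0<\gamma(E)<1$. We do not need its equality cases. Since the lower limit is superadditive, it implies for $0<\mu(E)<1$ that
\begin{equation}\label{eq:P}
\mu_+(E)\ge P(E):=p\,I(\gamma_a(E))+q\,I(\gamma_b(E)).
\end{equation}
From $\gamma_a(H_r^-)=\Phi(r)$ and $\gamma_b(H_r^-)=\Phi(r-d)$ we get
\begin{equation}\label{eq:half}
\mu(H_r^-)=1-\mu(H_r^+)=Q(r),\qquad \mu_+(H_r^\pm)=w(r)=P(H_r^\pm).
\end{equation}

\subsection{The isoperimetric inequality for $\mu$}

\begin{theorem}\label{thm:iso}
For every Borel set $E$ with $0<\mu(E)<1$ there is a half-space $H$ perpendicular to $b-a$ such that
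\[
\mu(H)=\mu(E)\qquad\text{and}\qquad\mu_+(H)\le\mu_+(E),
\]
and the inequality is strict unless $E=H$ up to a null set.
\end{theorem}

\begin{proof}
Choose $H^-=H_r^-$ and $H^+=H_s^+$ with $\mu(H^-)=\mu(H^+)=\mu(E)$. If $E$ agrees up to a null set with some $H\in\{H^-,H^+\}$, then $\mu_+(E)\ge P(E)=P(H)=\mu_+(H)$ and we are done. Suppose that it agrees with neither.

The density of $\gamma_a$ with respect to $\mu$ is $\rho(x_1)=(p+qe^{dx_1-d^2/2})^{-1}$, a strictly decreasing function of $x_1$. As the three sets have the same $\mu$-measure,
\begin{align*}
\gamma_a(H^-)-\gamma_a(E)&=\int(\mathbf 1_{H^-}-\mathbf 1_E)\bigl(\rho(x_1)-\rho(r)\bigr)\,d\mu>0,\\
\gamma_a(E)-\gamma_a(H^+)&=\int(\mathbf 1_E-\mathbf 1_{H^+})\bigl(\rho(x_1)-\rho(s)\bigr)\,d\mu>0.
\end{align*}
Indeed, both integrands are nonnegative, and they are positive almost everywhere on $E\triangle H^-$ and $E\triangle H^+$, respectively. Hence there is $\lambda\in(0,1)$ with
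\[
\gamma_a(E)=\lambda\gamma_a(H^-)+(1-\lambda)\gamma_a(H^+).
\]
This identity holds trivially with $\mu$ in place of $\gamma_a$, and therefore also with $\gamma_b=(\mu-p\gamma_a)/q$. By \eqref{eq:P}, the strict concavity of $I$, and \eqref{eq:half},
\begin{align*}
\mu_+(E)\ge P(E)&>\lambda P(H^-)+(1-\lambda)P(H^+)\\
&\ge\min\{\mu_+(H^-),\mu_+(H^+)\}.\qedhere
\end{align*}
\end{proof}

In particular, the least content of a set of measure $v\in(0,1)$ is the smaller of $w(Q^{-1}(v))$ and $w(Q^{-1}(1-v))$.

\section{Log-concavity of the tail}\label{sec:logconcave}

\begin{proposition}\label{prop:tail}
The function $w/(1-Q)$ is strictly increasing on $[\frac d2,\infty)$. Equivalently, $1-Q$ is strictly log-concave there.
\end{proposition}

\begin{proof}
Let $\ell=w'/w$ and $c=\frac12\log\frac qp\ge0$. Since $w(\frac d2+y)$ is a constant multiple of $e^{-y^2/2}\cosh(\frac d2y+c)$, we have
\begin{equation}\label{eq:ell}
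\ell(\tfrac d2+y)=-y+\tfrac d2\tanh(\tfrac d2y+c).
\end{equation}
Thus $\ell$ is concave on $[\frac d2,\infty)$, and $\ell(\frac d2)\ge0$.

The logarithmic derivative of $w/(1-Q)$ at a point $r\ge\frac d2$ is
\[
\ell(r)+\frac{w(r)}{1-Q(r)}
=\frac1{1-Q(r)}\int_r^\infty\bigl(\ell(r)-\ell(x)\bigr)\,w(x)\,dx,
\]
where we used $\ell w=w'$. If $\ell(r)\ge0$, the left side is positive. If $\ell(r)<0$, then $\ell(r)<\ell(\frac d2)$, so concavity forces $\ell(x)<\ell(r)$ for all $x>r$, and the right side is positive.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:symmetric}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:half}, both $H_r^-$ and $H_r^+$ have Cheeger ratio
\[
R(r)=\frac{w(r)}{\min\{Q(r),1-Q(r)\}}.
\]
By Theorem~\ref{thm:iso}, $h_\mu=\inf_\R R$, and the Cheeger sets are, up to null sets, the half-spaces $H_t^\pm$ with $R(t)=h_\mu$. Since $R$ is continuous and equals $(\log Q)'$ on $(-\infty,r^*]$, it suffices to show that
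\begin{equation}\label{eq:outside}
R(r)>R(r^*)\qquad\text{for } r\notin(0,r^*].
\end{equation}

We have $Q(\frac d2)-\frac12=(p-q)(\Phi(\frac d2)-\frac12)\le0$, so $r^*\ge\frac d2$. Hence \eqref{eq:outside} holds for $r>r^*$ by Proposition~\ref{prop:tail}.

Now let $r\le0$. By concavity, $I(u)\ge2I(\frac12)u=2\varphi(0)u$ for $0<u\le\frac12$. Taking $u=\Phi(r)$ and $u=\Phi(r-d)$ gives $w(r)\ge2\varphi(0)Q(r)$. Since $w<\varphi(0)$ everywhere,
\[
R(r)\ge2\varphi(0)>2w(r^*)=R(r^*).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
For $p=\frac12$ we have $r^*=\frac d2$ and $R(d-r)=R(r)$. By \eqref{eq:outside}, the only minimizer of $R$ is $\frac d2$, and $h_\mu=2\varphi(\frac d2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}

The proof is a shortened form of the one in \cite[Section 5]{liehr}, and rests on the same count of zeros and the same two estimates.

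\begin{proof}[Proof of Theorem \ref{thm:unique}]
We claim that $\mathcal O\setminus\{r^*\}$ has at most one element, which gives the first assertion. By \eqref{eq:outside}, $0\notin\mathcal O$. Suppose that $\mathcal O$ contains points $t_1,t_2$ with $0<t_1<t_2<r^*$. The function $G=w-h_\mu Q$ is nonnegative on $(-\infty,r^*]$, vanishes at $t_1$ and $t_2$, and tends to $0$ at $-\infty$. Hence $G'=(\ell-h_\mu)w$ vanishes at $t_1$, at $t_2$, and, by Rolle's theorem, in each of the intervals $(-\infty,t_1)$ and $(t_1,t_2)$. So $\ell'$ has at least three zeros. But \eqref{eq:ell} shows that
\[
\ell'(\tfrac d2+y)=-1+\frac{d^2}{4\cosh^2(\frac d2y+c)}
\]
has at most two, which proves the claim.

For the second assertion it now suffices to show that $r^*\notin\mathcal O$. We have $r^*<d$ because $Q(d)>\frac12$, and
\[
q\,\Phi(r^*-d)=\tfrac12-p\,\Phi(r^*)>\tfrac12-p=q\,\Phi(-t_p).
\]
Thus $|r^*-d|<t_p$. Moreover $p<Q(\frac d2)\le\frac12$, and \eqref{eq:threshold} is equivalent to $\varphi(\frac d2)\le2pq\,\varphi(t_p)$. Therefore
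\[
R(\tfrac d2)<\frac{\varphi(\frac d2)}{p}\le2q\,\varphi(t_p)<2w(r^*)=R(r^*).\qedhere
\]
\end{proof}

\end{document}
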